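\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb Z}
\newcommand{\sF}{\mathscr F}
\newcommand{\Dw}{\mathrm{Dw}}
\newcommand{\tpsi}{\widetilde\psi_p}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}
\title[Transformation formulas for $p$-adic hypergeometric functions]{Transformation formulas for $p$-adic hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjectures of Wang and of Nemoto which relate $p$-adic hypergeometric functions at $t$ and at $1/t$, both for Dwork's functions and for those of logarithmic type. They are special cases of two formulas that hold for every prime and every order, with parameters that need not be rational or equal. The known cases of order at least two were obtained from geometry. Our proof is elementary: all these functions are expressed by integrals against one $p$-adic measure, and we determine how this measure behaves under reflection.
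\end{abstract}

\maketitle

\section{Introduction and notations}

The $p$-adic theory of hypergeometric series goes back to Dwork~\cite{Dw69,Dw73}. He found that certain quotients of these series continue analytically beyond the open unit disc, where their values are unit roots of zeta functions. More recently Asakura~\cite{As} introduced functions of logarithmic type, whose values are syntomic regulators. Variants and extensions of them were defined by Wang~\cite{W1} and Nemoto~\cite{N2,N3}. We begin by setting up a common notation.

Let $p$ be any prime and $W$ the ring of Witt vectors of $\overline{\mathbb F}_p$. For $y\in\Z_p$ write $-y=\sum_{n\ge0}[y]_np^n$ with digits $0\le[y]_n<p$, and put
$$l_n(y):=\sum_{\nu<n}[y]_\nu p^\nu,\qquad y^{(n)}:=\frac{y+l_n(y)}{p^n}.$$
Then $y':=y^{(1)}$ is the Dwork prime of $y$, and $y^{(n)}$ is its $n$-th iterate. To a tuple $H=(a_1,\ldots,a_s;b_1,\ldots,b_s)$ of upper and lower parameters in $\Z_p$ we attach
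$$A_H(k):=\frac{(a_1)_k\cdots(a_s)_k}{(b_1)_k\cdots(b_s)_k},\qquad F_H(t):=\sum_{k\ge0}A_H(k)t^k,$$
where $(y)_k=y(y+1)\cdots(y+k-1)$. The tuples $H'$, $H^{(n)}$ and $H+y$ are formed entry by entry. The letter $\gamma$ stands for any of the $2s$ parameters, and $[F]_{<m}$, $[F]_{\le m}$ denote truncations of a series. For $0\le r<p^n$ set
$$L_n:=\min_\gamma l_n(\gamma),\qquad \Delta_n(r):=\#\{i: l_n(a_i)<r\}-\#\{i: l_n(b_i)<r\}.$$
We call $H$ \emph{admissible} if no parameter lies in $\Z_{\le0}$, one of the lower parameters is $1$, and
\begin{equation}\label{eq:adm}
\Delta_n(r)\ge1\qquad\text{for all $n\ge1$ and $L_n<r<p^n$.}
\end{equation}
Step functions and conditions of this kind are familiar from the study of mirror maps, see~\cite{DRR}. Condition~\eqref{eq:adm} is automatic when all $b_i=1$, and it follows from the hypotheses of Dwork in~\cite{Dw73} (Remark~\ref{rem:dwork}).

If $H$ is admissible, then all $F_{H^{(n)}}$ lie in $\Z_p[[t]]$. The polynomials $h_n:=[F_{H^{(n)}}]_{<p}$ have finitely many reductions modulo $p$. Let $h$ be a finite product of them in which every reduction occurs, and let
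$$R_H:=W\langle t,h^{-1}\rangle,\qquad R_H^\circ:=W\langle t,t^{-1},h^{-1}\rangle$$
be the $p$-adic completions of $W[t,h^{-1}]$ and $W[t,t^{-1},h^{-1}]$. They depend only on the zeros of $h$ modulo $p$. The ring $R_H$ embeds in both $R_H^\circ$ and $W[[t]]$, and $R_H\cap p^nW[[t]]=p^nR_H$. Dwork's function is
$$\sF^{\Dw}_H(t):=\frac{F_H(t)}{F_{H'}(t^p)}.$$

To define the functions of logarithmic type we need Morita's gamma function $\Gamma_p:\Z_p\to\Z_p^\times$, see~\cite{Mo}. It is continuous, $\Gamma_p(0)=1$, and $\Gamma_p(y+1)/\Gamma_p(y)$ equals $-y$ if $p\nmid y$ and $-1$ if $p\mid y$. Its reflection formula reads
\begin{equation}\label{eq:gammarefl}
\Gamma_p(y)\Gamma_p(1-y)=-(-1)^{e(y)},
\end{equation}
where $e(y)=[y]_0$ for odd $p$ and $e(y)=[y]_0+[y]_1$ for $p=2$. We put
$$\rho_H(y):=\prod_{i=1}^s\frac{\Gamma_p(a_i+y)\,\Gamma_p(b_i)}{\Gamma_p(a_i)\,\Gamma_p(b_i+y)}.$$
As in~\cite[\S2.2]{As}, let $\tpsi$ be the continuous function on $\Z_p$ whose value at a positive integer $N$ is $\sum_{0<j<N,\ p\nmid j}1/j$.

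Let $c\in1+pW$, which corresponds to the Frobenius lift $t\mapsto ct^p$, and let $x\in\Z_p$ satisfy $l_1(x)\le L_1$. Define
\begin{equation}\label{eq:logtype}
G^{(c)}_{H,x}(t):=\sum_{k\ge0}\frac{A_H(k)-\rho_H(-x)\,c^{(k+x)/p}A_{H'}(\lfloor k/p\rfloor)}{k+x}\,t^k,
\qquad \sF^{(c)}_{H,x}:=\frac{G^{(c)}_{H,x}}{F_H},
\end{equation}
where the second term of the numerator is present only if $p\mid k+x$. If $k+x=0$, the coefficient of $t^k$ is by definition
$$A_H(k)\Bigl(\sum_{i=1}^s\bigl(\tpsi(a_i+k)-\tpsi(b_i+k)\bigr)-p^{-1}\log c\Bigr).$$
When $x=0$ and all $b_i=1$, this is Asakura's function $\sF^{(c)}_{a_1,\ldots,a_s}$. We shall see that $\sF^{\Dw}_H$ and $\sF^{(c)}_{H,x}$ belong to $R_H$.

Around $t=\infty$ the differential equation of $F_H$ has the solutions $t^{-a_i}F_{H_i}(1/t)$, whenever these are defined, where
$$H_i:=(1+a_i-b_1,\ldots,1+a_i-b_s;\ 1+a_i-a_1,\ldots,1+a_i-a_s).$$
Over the complex numbers $F_H$ is in general a combination of all $s$ of them. In the $p$-adic formulas only one occurs. We say that $a_i$ is \emph{minimal} if $[a_i]_n\le[a_j]_n$ for all $j$ and all $n$.

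\begin{theorem}\label{thm:main}
Let $H$ be admissible and suppose that $a=a_i$ is minimal. Then $H^\vee:=H_i$ is admissible, and $t\mapsto1/t$ defines a $W$-linear ring isomorphism $R^\circ_{H^\vee}\to R^\circ_H$. In $R_H^\circ$ we have
\begin{align}
\sF^{\Dw}_H(t)&=\rho_H(-a)\,t^{l_1(a)}\,\sF^{\Dw}_{H^\vee}(1/t),\label{eq:mainDw}\\
\sF^{(c)}_{H,x}(t)&=-\sF^{(1/c)}_{H^\vee,\,a-x}(1/t),\label{eq:mainlog}
\end{align}
for all $c\in1+pW$ and all $x\in\Z_p$ with $l_1(x)\le l_1(a)$.
\end{theorem}

Take first $H=(a,\ldots,a;1,\ldots,1)$ with any $a\in\Z_p\setminus\Z_{\le0}$. Then $H^\vee=H$, and \eqref{eq:gammarefl} gives $\rho_H(-a)=(-1)^{se(a)}$. Thus $\sF^{(c)}_{H,a}$ is Wang's function $\widehat\sF^{(c)}_{a,\ldots,a}$ from~\cite[Definition 2.1]{W1}, and we obtain
\begin{equation}\label{eq:wang}
\begin{split}
\sF^{\Dw}_{a,\ldots,a}(t)&=(-1)^{se(a)}\,t^{l_1(a)}\,\sF^{\Dw}_{a,\ldots,a}(1/t),\\
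\sF^{(c)}_{a,\ldots,a}(t)&=-\widehat\sF^{(1/c)}_{a,\ldots,a}(1/t).
\end{split}
\end{equation}
This proves Conjectures 4.18 and 4.12 of~\cite{W1}, which Wang attributes to computations of Asakura. Wang established them for $s=2$, $a\in\frac1N\Z$, $0<a<1$ and $p>N$ by means of hypergeometric curves. In~\cite{W2} he treated $s=1$ and showed that the first formula implies the second. Nemoto~\cite{N1} proved the first formula for general $s$ under additional hypotheses, again by a geometric method. In~\eqref{eq:wang} there is no condition on $p$ or $s$, and $a$ may be irrational.

Next let $p$ be odd and $H=(a,1-a;1,1)$. As $[1-a]_n=p-1-[a]_n$, the parameter $a$ is minimal exactly when all $[a]_n\le(p-1)/2$. We have $H^\vee=(a,a;1,2a)$ and $\rho_{H^\vee}(-a)=(-1)^{l_1(a)}\Gamma_p(2a)/\Gamma_p(a)^2$. So $\sF^{(c)}_{H^\vee,a}$ is the function $\widehat\sF^{(c)}_{a,a;2a}$ of~\cite[\S4.2]{N3}, and
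\begin{equation}\label{eq:nemoto}
\sF^{(c)}_{a,1-a}(t)=-\widehat\sF^{(1/c)}_{a,a;2a}(1/t).
\end{equation}
This is Conjecture 7.3 of Nemoto~\cite{N3}, stated there for rational $a$ with $0<[a]_n\le(p-1)/2$. He proved it modulo $p$, and for $a=1/3$ by comparing syntomic regulators of Hesse cubics.

For an example not covered by these conjectures, take the parameters of the mirror quintic and $p\equiv1\pmod5$. Then~\eqref{eq:mainDw} becomes
$$\sF^{\Dw}_{(\frac15,\frac25,\frac35,\frac45;\,1,1,1,1)}(t)
=-\Gamma_p(\tfrac15)^5\,t^{(p-1)/5}\,
\sF^{\Dw}_{(\frac15,\frac15,\frac15,\frac15;\,1,\frac45,\frac35,\frac25)}(1/t).$$

Our method is to replace the series $F_H$ by a linear form on functions of the summation index. For continuous $\phi:\Z_p\to W$ put
$$\mu_H(\phi):=\frac1{F_H(t)}\sum_{k\ge0}\phi(k)A_H(k)t^k\in W[[t]].$$
A map $\phi$ from a subset of $\Z_p$ to a $\Z_p$-algebra $R$ is called \emph{Lipschitz} if $\phi(y)-\phi(z)\in(y-z)R$ for all $y,z$. Minimality is necessary for $H_i$ to be admissible (Proposition~\ref{prop:dual}). Our second theorem shows that a connection with $t=\infty$ exists even when no parameter is minimal.

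\begin{theorem}\label{thm:measure}
Let $H$ be admissible. Then $\mu_H(\phi)\in R_H$ for every continuous $\phi:\Z_p\to W$. For each $n\ge1$ there is an index $i$ with $l_n(a_i)=L_n$. For any such $i$ and any Lipschitz $\phi$ we have, modulo $p^nR_H$,
$$\mu_H(\phi)\equiv
\frac{\sum_{k<p^n}\phi(k)A_H(k)t^k}{\sum_{k<p^n}A_H(k)t^k}\equiv
\frac{\sum_{k\le L_n}\phi(-a_i-k)A_{H_i}(k)t^{-k}}{\sum_{k\le L_n}A_{H_i}(k)t^{-k}}.$$
\end{theorem}

For instance, if $H=(\frac13,\frac23;1,1)$ and $p\equiv2\pmod3$, a case outside~\eqref{eq:nemoto}, then $i$ alternates with the parity of $n$ and the two solutions at infinity are used in turn. Corollary~\ref{cor:nonminimal} makes the resulting formula for Asakura's function explicit.

For $H=(1;1)$ the form $\mu_H$ is the measure $r+p^n\Z_p\mapsto t^r/(1-t^{p^n})$ of Koblitz~\cite{Ko}, which Coleman~\cite{Co} used in his study of $p$-adic polylogarithms. The reduction of congruences to a Lipschitz property is due to Asakura~\cite{As}, and the first congruence of Theorem~\ref{thm:measure} was proved for $H=(a,\ldots,a;1,\ldots,1)$ by Wang~\cite[\S3.2]{W1}. Our proof is a contraction argument in the tradition of Dwork; compare Beukers and Vlasenko~\cite{BV}. The additional point is that it allows the range of summation to be shifted by any element of $p^n\Z_p$. One such shift turns the truncated series at $0$ into a truncated series at $\infty$, read backwards.

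The congruences for shifted sums are established in Section~\ref{sec:blocks}. In Section~\ref{sec:reflection} we complete the proof of Theorem~\ref{thm:measure} and deduce a reflection law for $\mu_H$. The two formulas of Theorem~\ref{thm:main} follow in Sections~\ref{sec:dwork} and~\ref{sec:log}, by choosing suitable integrands.

\section{Blocks and congruences}\label{sec:blocks}

From now on $H$ is admissible and $R:=R_H$. We start with a property of gamma quotients that holds for all primes, including $2$.

\begin{lemma}\label{lem:rho}
Let $K=(\alpha_1,\ldots,\alpha_s;\beta_1,\ldots,\beta_s)$ be any tuple in $\Z_p$. For $u\in p\Z_p$ the function $\rho_K(u)$ is given by a power series in $1+u\Z_p[[u]]$, whose linear coefficient is $\sum_i(\tpsi(\alpha_i)-\tpsi(\beta_i))$.
\end{lemma}

\begin{proof}
For a positive integer $N$ and $u\in p\Z_p$, the functional equation gives
$$\frac{\Gamma_p(N+u)}{\Gamma_p(N)}=\Gamma_p(u)\prod_{0<j<N,\ p\nmid j}\Bigl(1+\frac uj\Bigr).$$
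The factors $\Gamma_p(u)$ cancel in $\rho_K(u)$, so the lemma holds for tuples of positive integers. Take a sequence of such tuples converging to $K$. Since $\Z_p$ is compact, the corresponding power series converge coefficientwise along a subsequence, and hence at every $u\in p\Z_p$. We conclude by the continuity of $\Gamma_p$ and $\tpsi$.
\end{proof}

Extend $\Delta_n$ to a function on $\Z_p$ that is constant on classes modulo $p^n$. For $z\in p^n\Z_p$ and $0\le r<p^n$, the definition of $y^{(n)}$ gives
\begin{equation}\label{eq:prime}
(\gamma+z+r)^{(n)}=\gamma^{(n)}+\frac z{p^n}+
\begin{cases}0&\text{if } r\le l_n(\gamma),\\ 1&\text{if } r>l_n(\gamma).\end{cases}
\end{equation}
Hence, for all $k\in\Z_p$,
\begin{equation}\label{eq:Delta}
\Delta_n(k)=\sum_{i=1}^s\bigl((a_i+k)^{(n)}-a_i^{(n)}\bigr)-\sum_{i=1}^s\bigl((b_i+k)^{(n)}-b_i^{(n)}\bigr).
\end{equation}
If $k\in\Z_{\ge0}$, then $(\gamma+k)^{(n)}-\gamma^{(n)}$ counts the multiples of $p^n$ among $\gamma,\ldots,\gamma+k-1$. Therefore
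\begin{equation}\label{eq:val}
v_p(A_H(k))=\sum_{n\ge1}\Delta_n(k).
\end{equation}
This formula requires only that no parameter lies in $\Z_{\le0}$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item We have $F_H\in\Z_p[[t]]$, and $p\mid A_H(k)$ for $L_n<k<p^n$.
\item For each $n$ there is an $i$ with $l_n(a_i)=L_n$. The parameter $a_i$ is minimal if and only if this equality holds for all $n$.
\item The tuple $H'$ is admissible.
\item If $k=r+pm$ with $0\le r\le L_1$ and $m\in\Z_{\ge0}$, then $A_H(k)=\rho_H(k)A_{H'}(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Delta_n(r)=0$ for $0\le r\le L_n$, assertion (1) follows from \eqref{eq:adm} and \eqref{eq:val}.

If $L_n=p^n-1$, then every $i$ satisfies $l_n(a_i)=L_n$. Otherwise some $i$ does, because $\Delta_n(L_n+1)\ge1$. So a minimal $a_i$ has $l_n(a_i)=L_n$ for all $n$. The converse follows by comparing the leading digits of $l_{n+1}(a_i)$ and $l_{n+1}(a_j)$.

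For (3), note that $1'=1$, and that $\gamma'\in\Z_{\le0}$ would imply $\gamma\in\Z_{\le0}$. Moreover $l_n(\gamma')<r$ is equivalent to $l_{n+1}(\gamma)<pr$. Thus \eqref{eq:adm} for $H'$ at $(n,r)$ is \eqref{eq:adm} for $H$ at $(n+1,pr)$.

Finally, in the situation of (4), separating the multiples of $p$ in $(\gamma)_k$ gives $(\gamma)_k=(-1)^kp^m(\gamma')_m\,\Gamma_p(\gamma+k)/\Gamma_p(\gamma)$ for every parameter $\gamma$.
\end{proof}

\begin{remark}\label{rem:dwork}
Let $q$ be the number of lower parameters different from $1$. Dwork's hypotheses (see \cite[Theorem 2.1]{N3}) require that, for all $n$ and $1\le j\le q$, the $j$-th smallest of the digits $[b_i]_n$ exceeds the $(j+1)$-th smallest of the digits $[a_i]_n$. This implies~\eqref{eq:adm}. Indeed, let $L_n<r<p^n$ and $j=\#\{i:l_n(b_i)<r\}$, so that $j\le q$. The case $j=0$ is clear. If $j\ge1$, then $\lfloor r/p^{n-1}\rfloor$ is at least the $j$-th smallest of the $[b_i]_{n-1}$. Hence $l_n(a_i)<r$ for at least $j+1$ indices $i$.
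\end{remark}

\begin{definition}
Cut the set $\{0,1,\ldots,p^n-1\}$ after each of the numbers $l_n(\gamma)$. The resulting intervals are the $n$-blocks. The first of them is $P_n:=\{0,\ldots,L_n\}$. For $k\in\Z_p$ put
$$g_n(k):=\prod_{i=1}^s\frac{\Gamma_p\bigl((a_i+k)^{(n)}\bigr)\,\Gamma_p\bigl(b_i^{(n)}\bigr)}
{\Gamma_p\bigl(a_i^{(n)}\bigr)\,\Gamma_p\bigl((b_i+k)^{(n)}\bigr)},\qquad
w_n(k):=\prod_{\nu=0}^{n-1}g_\nu(k)\,(-p)^{\Delta_{\nu+1}(k)}.$$
For a function $f:\Z_p\to R$, an $n$-block $B$ and $z\in p^n\Z_p$, put
$$S_n(f;B,z):=\sum_{r\in B}f(z+r)\,w_n(z+r)\,t^r\in R.$$
\end{definition}

By \eqref{eq:prime}, the functions $g_n$ and $\Delta_n$ are constant on $z+B$. By \eqref{eq:adm} we have $\Delta_n(B)\ge1$ if $B\ne P_n$, and then $p$ divides $w_n$ on $z+B$. If $k\equiv\tilde k\pmod{p^{n+1}}$, then $g_n(k)/g_n(\tilde k)=\rho_K((k-\tilde k)/p^n)$ with $K=(H+\tilde k)^{(n)}$. Lemma~\ref{lem:rho}, applied to $g_0,\ldots,g_n$, therefore shows that for such $k$ and $\tilde k$
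\begin{equation}\label{eq:lip}
g_n(k)\equiv g_n(\tilde k),\qquad w_{n+1}(k)\equiv w_{n+1}(\tilde k)\pmod{p^{-n}(k-\tilde k)\Z_p}.
\end{equation}
The next lemma says that $w_n$ obeys the hypergeometric recurrence on every shifted block.

\begin{lemma}\label{lem:rec}
Let $r$ and $r+1$ lie in the same $n$-block, and let $k=z+r$ with $z\in p^n\Z_p$. Then no $\gamma+k$ is zero, and
$$\frac{w_n(k+1)}{w_n(k)}=\prod_{i=1}^s\frac{a_i+k}{b_i+k}.$$
Consequently, for $m\in\Z_{\ge0}$ and an $n$-block $B$, the quotient $A_H/w_n$ has a constant value $T_{m,B}\in\Z_p$ on $mp^n+B$, and $T_{0,P_n}=1$.
\end{lemma}

\begin{proof}
Put $y=\gamma+k$. Since $r\ne l_n(\gamma)$, we have $v:=v_p(y)<n$. For $\nu\le v$ we have $y^{(\nu)}=y/p^\nu$ and $(y+1)^{(\nu)}=y^{(\nu)}+1$, whereas $(y+1)^{(\nu)}=y^{(\nu)}$ for $\nu>v$. Thus
$$\prod_{\nu=0}^{n-1}\frac{\Gamma_p((y+1)^{(\nu)})}{\Gamma_p(y^{(\nu)})}=\frac{-y}{(-p)^v},\qquad
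\sum_{\nu=1}^n\bigl((y+1)^{(\nu)}-y^{(\nu)}\bigr)=v.$$
In view of \eqref{eq:Delta}, an upper parameter contributes $-y$ to $w_n(k+1)/w_n(k)$ and a lower one contributes $(-y)^{-1}$. This proves the recurrence. As $A_H$ satisfies the same recurrence, $A_H/w_n$ is constant on $mp^n+B$. By \eqref{eq:val} its valuation is $\sum_{\nu>n}\Delta_\nu\ge0$. Finally $A_H(0)=w_n(0)=1$.
\end{proof}

Since $l_{n+1}(\gamma)=[\gamma]_np^n+l_n(\gamma)$, every $(n+1)$-block $C$ is a disjoint union of sets $dp^n+B$, where $0\le d<p$ and $B$ is an $n$-block. Let $r_B$ be the least element of $B$. Summing over these pairs $(d,B)$ we find, for $z\in p^{n+1}\Z_p$,
\begin{equation}\label{eq:step}
S_{n+1}(f;C,z)=(-p)^{\Delta_{n+1}(C)}\sum_{(d,B)}t^{dp^n}g_n(z+dp^n+r_B)\,S_n(f;B,z+dp^n).
\end{equation}

\begin{lemma}\label{lem:unit}
For all $z\in p^n\Z_p$ we have $S_n(1;P_n,z)\equiv\prod_{\nu<n}h_\nu(t)^{p^\nu}\pmod p$. In particular $S_n(1;P_n,z)$ is a unit of $R$.
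\end{lemma}

\begin{proof}
For $n=0$ both sides equal $1$. Assume the congruence for $n$. By \eqref{eq:lip} it suffices to prove it for $n+1$ and $z=0$. Apply \eqref{eq:step} with $f=1$ and $C=P_{n+1}$. The terms with $B\ne P_n$ vanish modulo $p$. The pair $(d,P_n)$ occurs if and only if $dp^n\le L_{n+1}$, that is, $d\le\min_\gamma l_1(\gamma^{(n)})$. For these $d$ we have
$$g_n(dp^n)=\rho_{H^{(n)}}(d)=A_{H^{(n)}}(d)$$
by Lemma~\ref{lem:basic}(4). For the other $d<p$ we have $p\mid A_{H^{(n)}}(d)$ by Lemma~\ref{lem:basic}(1). So modulo $p$ the passage from $n$ to $n+1$ multiplies the sum by $h_n(t^{p^n})\equiv h_n(t)^{p^n}$.
\end{proof}

We come to the central step of the paper.

\begin{proposition}\label{prop:contract}
Let $\phi:\Z_p\to W$ be Lipschitz. There are $\lambda_0,\lambda_1,\ldots\in R$ with $\lambda_{n+1}-\lambda_n\in p^nR$ such that, for every $n$-block $B$, the map
$$p^n\Z_p\to R,\qquad z\mapsto S_n(\phi-\lambda_n;B,z)$$
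is Lipschitz and takes its values in $p^nR$.
\end{proposition}

\begin{proof}
For $n=0$ the only block is $\{0\}$, and $\lambda_0=0$ will do. Suppose that $\lambda_n$ has been found, put $f=\phi-\lambda_n$, and let $C$ be an $(n+1)$-block.

Consider a term of the sum in \eqref{eq:step} as a function of $z\in p^{n+1}\Z_p$. The factor $S_n$ is Lipschitz and divisible by $p^n$. When $z$ is replaced by $\tilde z$, the factor $g_n$ changes by a multiple of $p^{-n}(z-\tilde z)$, according to \eqref{eq:lip}. So their product is Lipschitz and divisible by $p^n$. Hence $S_{n+1}(f;C,\cdot)$ is Lipschitz with values in $p^nR$. If $C\ne P_{n+1}$, its values even lie in $p^{n+1}R$, because $\Delta_{n+1}(C)\ge1$.

Using Lemma~\ref{lem:unit}, define
$$\delta:=\frac{S_{n+1}(f;P_{n+1},0)}{S_{n+1}(1;P_{n+1},0)}\in p^nR,\qquad \lambda_{n+1}:=\lambda_n+\delta.$$
By \eqref{eq:lip} the map $\delta\,S_{n+1}(1;C,\cdot)$ is Lipschitz, and it takes values in $p^{n+1}R$ if $C\ne P_{n+1}$. The same is therefore true of
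$$S_{n+1}(\phi-\lambda_{n+1};C,\cdot)=S_{n+1}(f;C,\cdot)-\delta\,S_{n+1}(1;C,\cdot).$$
For $C=P_{n+1}$ this map vanishes at $0$. Being Lipschitz on $p^{n+1}\Z_p$, it takes values in $p^{n+1}R$ in this case too.
\end{proof}

\begin{corollary}\label{cor:window}
We have $\mu_H(\phi)\in R$ for every continuous $\phi:\Z_p\to W$. If $\phi$ is Lipschitz, then for all $n\ge1$ and $z\in p^n\Z_p$,
$$\mu_H(\phi)\equiv\frac{\sum_{k<p^n}\phi(k)A_H(k)t^k}{\sum_{k<p^n}A_H(k)t^k}
\equiv\frac{S_n(\phi;P_n,z)}{S_n(1;P_n,z)}\pmod{p^nR}.$$
\end{corollary}

\begin{proof}
Let $\phi$ be Lipschitz. By Lemma~\ref{lem:rec} and Proposition~\ref{prop:contract}, for every $m\ge0$,
\begin{equation}\label{eq:slice}
\sum_{k=mp^n}^{(m+1)p^n-1}(\phi(k)-\lambda_n)A_H(k)t^k
=t^{mp^n}\sum_BT_{m,B}\,S_n(\phi-\lambda_n;B,mp^n)\in p^nR.
\end{equation}
Summing over $m$ in $W[[t]]$ and dividing by $F_H$, we get $\mu_H(\phi)\equiv\lambda_n$ modulo $p^nW[[t]]$. The $\lambda_n$ converge in $R$, so $\mu_H(\phi)\in R$ and $\mu_H(\phi)-\lambda_n\in p^nR$.

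By Lemmas~\ref{lem:basic}(1) and~\ref{lem:rec} we have $[F_H]_{<p^n}\equiv S_n(1;P_n,0)\pmod p$. Thus both denominators in the statement are units of $R$. The first quotient is congruent to $\lambda_n$ by \eqref{eq:slice} with $m=0$, and the second by Proposition~\ref{prop:contract}.

If $\phi$ is locally constant, then $p^N\phi$ is Lipschitz for large $N$. So $p^N\mu_H(\phi)$ lies in $R\cap p^NW[[t]]=p^NR$, and $\mu_H(\phi)\in R$. Every continuous function is a uniform limit of locally constant ones, and $R$ is $p$-adically closed in $W[[t]]$. This proves the first assertion.
\end{proof}

\section{Measures and reflection}\label{sec:reflection}

We now shift the block $P_n$ so that it ends at $-a_i$. Together with Lemma~\ref{lem:basic}(2) and Corollary~\ref{cor:window}, the following identity proves Theorem~\ref{thm:measure}.

\begin{proposition}\label{prop:backwards}
Suppose that $l_n(a_i)=L_n$, and put $z=-a_i-L_n\in p^n\Z_p$. Then $A_{H_i}(k)$ is defined for $0\le k\le L_n$, and for any $\phi$,
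$$S_n(\phi;P_n,z)=w_n(-a_i)\,t^{L_n}\sum_{k=0}^{L_n}\phi(-a_i-k)A_{H_i}(k)\,t^{-k}.$$
\end{proposition}

\begin{proof}
Write $r\in P_n$ as $r=L_n-k$, so that $z+r=-a_i-k$. For $0\le k<L_n$, Lemma~\ref{lem:rec} gives
$$\frac{w_n(-a_i-k-1)}{w_n(-a_i-k)}=\prod_{j=1}^s\frac{1+a_i-b_j+k}{1+a_i-a_j+k},$$
and none of the factors vanishes. Hence $w_n(-a_i-k)=w_n(-a_i)A_{H_i}(k)$ for $k\le L_n$.
\end{proof}

Next we determine when the theory of Section~\ref{sec:blocks} applies to $H_i$ itself. This also gives the first two assertions of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:dual}
The tuple $H_i$ is admissible if and only if $a_i$ is minimal. In that case $H_i$ has the same numbers $L_n$ as $H$, and $t\mapsto1/t$ defines an isomorphism $R^\circ_{H_i}\to R_H^\circ$.
\end{proposition}

\begin{proof}
Write $a=a_i$ and $\gamma^\vee=1+a-\gamma$, and let $\Delta_n^\vee$ be the step function of $H_i$. We have
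\begin{equation}\label{eq:ldual}
l_n(\gamma^\vee)=\begin{cases}l_n(a)-l_n(\gamma)-1&\text{if } l_n(\gamma)<l_n(a),\\
l_n(a)-l_n(\gamma)-1+p^n&\text{otherwise.}\end{cases}
\end{equation}
If $a$ is not minimal, choose $n$ with $r:=l_n(a)>L_n$. By \eqref{eq:ldual}, $l_n(\gamma^\vee)<r$ if and only if $l_n(\gamma)<r$. The map $\gamma\mapsto\gamma^\vee$ exchanges upper and lower parameters, so $\Delta_n^\vee(r)=-\Delta_n(r)<0$. Thus $H_i$ is not admissible.

Now let $a$ be minimal. Then the second case of \eqref{eq:ldual} always applies, so $l_n(\gamma^\vee)\ge l_n(a)=L_n$, with equality for $\gamma=1$. A $p$-adic integer $y$ lies in $\Z_{\le0}$ exactly when $l_n(y)$ is bounded. As $a\notin\Z_{\le0}$, no $\gamma^\vee$ lies in $\Z_{\le0}$. The lower parameter $a^\vee$ equals $1$. Let $L_n<r<p^n$ and put $\tilde r=p^n+L_n-r$, which lies in the same range. Then $l_n(\gamma^\vee)<r$ is equivalent to $l_n(\gamma)\ge\tilde r$, whence
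$$\Delta_n^\vee(r)=\#\{j:l_n(b_j)\ge\tilde r\}-\#\{j:l_n(a_j)\ge\tilde r\}=\Delta_n(\tilde r)\ge1.$$
So $H_i$ is admissible.

Let $h_n^\vee$ be the polynomials $h_n$ attached to $H_i$. Lemma~\ref{lem:unit} and Proposition~\ref{prop:backwards} for $n=1$, together with Lemma~\ref{lem:basic}(1) for $H_i$, give
$$h_0(t)\equiv\rho_H(-a)\,t^{L_1}h_0^\vee(1/t)\pmod p.$$
From \eqref{eq:ldual} we get $(\gamma^\vee)'=1+a'-\gamma'$, that is, $(H_i)'=(H')_i$. Also $a'$ is minimal for $H'$. By iteration, $h_n(t)$ and $h_n^\vee(1/t)$ agree modulo $p$ up to a unit of $\Z_p[t,t^{-1}]$, for every $n$. This yields the isomorphism.
\end{proof}

\begin{remark}
Suppose that all $b_j=1$ and that $a=a_i$ is not minimal. Then $F_{H_i}$, if it is defined, does not even lie in $\Z_p[[t]]$. Indeed, take $r=l_n(a)>L_n$ as above. All upper parameters of $H_i$ equal $a$, and the residue of $r$ modulo $p^\nu$ is at most $l_\nu(a)$ for every $\nu$. Hence $\Delta_\nu^\vee(r)\le0$ for all $\nu$, with strict inequality for $\nu=n$. By \eqref{eq:val}, $A_{H_i}(r)\notin\Z_p$.
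\end{remark}

We can now state the reflection law.

\begin{theorem}\label{thm:reflection}
Let $a=a_i$ be minimal and $H^\vee=H_i$. For a continuous function $\phi:\Z_p\to W$ put $\phi^\vee(k):=\phi(-a-k)$. Then in $R_H^\circ$,
$$\mu_H(\phi)(t)=\mu_{H^\vee}(\phi^\vee)(1/t).$$
\end{theorem}

\begin{proof}
Suppose first that $\phi$, and hence $\phi^\vee$, is Lipschitz. Apply Corollary~\ref{cor:window} to $H^\vee$ with $z=0$. Since $T_{0,P_n}=1$ in Lemma~\ref{lem:rec}, we get
$$\mu_{H^\vee}(\phi^\vee)\equiv
\frac{\sum_{k\le L_n}\phi(-a-k)A_{H^\vee}(k)t^{k}}{\sum_{k\le L_n}A_{H^\vee}(k)t^{k}}\pmod{p^nR_{H^\vee}}.$$
Replace $t$ by $1/t$ and compare with Theorem~\ref{thm:measure}. The two sides of the asserted identity are then congruent modulo $p^nR_H^\circ$ for all $n$, so they are equal. As $R_H^\circ$ has no $p$-torsion, the identity extends to locally constant functions. It extends to all continuous functions by uniform approximation.
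\end{proof}

\section{Dwork's function of order $s$}\label{sec:dwork}

Recall that $\sF_H^{\Dw}=F_H(t)/F_{H'}(t^p)$. For $0\le r\le L_1$ let $\delta_{H,r}$ be the function on $\Z_p$ which equals $1/\rho_H$ on $r+p\Z_p$ and $0$ elsewhere. By Lemma~\ref{lem:basic}(4),
\begin{equation}\label{eq:Dwint}
\mu_H(\delta_{H,r})=\frac{t^r}{\sF_H^{\Dw}(t)}.
\end{equation}
A function $\Z_p\to W$ is Lipschitz as soon as it is so on each class modulo $p$. Since $\rho_H(k+u)=\rho_H(k)\rho_{H+k}(u)$, Lemma~\ref{lem:rho} shows that $\delta_{H,r}$ is Lipschitz. The first congruence of Theorem~\ref{thm:measure} for $\delta_{H,0}$ is Dwork's congruence. Its case $n=1$ reads $\mu_H(\delta_{H,0})\equiv1/h_0$, so $\sF_H^{\Dw}$ is a unit of $R_H$. It remains to reflect $\rho_H$.

\begin{proposition}\label{prop:rhorefl}
Let $a=a_i$ be minimal and $H^\vee=H_i$. If $k\in r+p\Z_p$ with $0\le r\le L_1$, then
$$\rho_H(-a-k)=\rho_H(-a)\,\rho_{H^\vee}(k).$$
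\end{proposition}

\begin{proof}
By continuity we may assume that $k\in\Z_{\ge0}$. Let $\gamma^\vee=1+a-\gamma$. The numbers $\gamma-a-1,\ldots,\gamma-a-k$ are the negatives of $\gamma^\vee,\ldots,\gamma^\vee+k-1$. As $r\le L_1\le l_1(\gamma^\vee)$, exactly $k-\lfloor k/p\rfloor$ of them are units. The functional equation of $\Gamma_p$ therefore gives
$$\frac{\Gamma_p(\gamma-a)}{\Gamma_p(\gamma-a-k)}=(-1)^{k-\lfloor k/p\rfloor}\,\frac{\Gamma_p(\gamma^\vee+k)}{\Gamma_p(\gamma^\vee)}.$$
Take the product over the lower parameters of $H$ and divide by the product over the upper ones. The signs cancel, and the assertion follows.
\end{proof}

\begin{corollary}
Formula \eqref{eq:mainDw} of Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{proof}
Let $l=l_1(a)=L_1$. We have $-a-k\equiv l\pmod p$ if and only if $p\mid k$. So Proposition~\ref{prop:rhorefl} gives $\delta_{H,l}^\vee=\rho_H(-a)^{-1}\delta_{H^\vee,0}$. By Theorem~\ref{thm:reflection} and \eqref{eq:Dwint},
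$$\frac{t^l}{\sF_H^{\Dw}(t)}=\frac1{\rho_H(-a)\,\sF^{\Dw}_{H^\vee}(1/t)},$$
which is \eqref{eq:mainDw}.
\end{proof}

\section{Functions of logarithmic type of order $s$}\label{sec:log}

Let $c\in1+pW$ and $l_1(x)\le L_1$. For $k\in\Z_p$ with $k\ne-x$ define
$$\phi^{(c)}_{H,x}(k):=\begin{cases}\dfrac1{k+x}&\text{if } p\nmid k+x,\\[3mm]
\dfrac1{k+x}\Bigl(1-c^{(k+x)/p}\,\dfrac{\rho_H(-x)}{\rho_H(k)}\Bigr)&\text{if } p\mid k+x.\end{cases}$$

\begin{proposition}\label{prop:logint}
The function $\phi^{(c)}_{H,x}$ extends to a continuous function $\Z_p\to W$, and
$$\sF^{(c)}_{H,x}=\mu_H\bigl(\phi^{(c)}_{H,x}\bigr)\in R_H.$$
If $c\in1+2pW$, which is no restriction for odd $p$, then $\phi^{(c)}_{H,x}$ is Lipschitz.
\end{proposition}

\begin{proof}
Outside the class $-x+p\Z_p$ the function is clearly integral and Lipschitz. On that class put $u=k+x$. By Lemma~\ref{lem:rho}, $g(u):=\rho_H(-x)/\rho_H(k)=1/\rho_{H-x}(u)$ is a power series in $1+u\Z_p[[u]]$. We have
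$$\phi^{(c)}_{H,x}(k)=\frac{1-g(u)}u-g(u)E(u),\qquad E(u):=\frac{c^{u/p}-1}u.$$
Power series over $\Z_p$ are Lipschitz on $p\Z_p$. The function $E$ takes values in $W$, because $c^{p^{m-1}}\equiv1\pmod{p^m}$, and it tends to $\lambda:=p^{-1}\log c$ as $u\to0$. So $\phi^{(c)}_{H,x}$ extends continuously, and Lemma~\ref{lem:rho} gives
$$\phi^{(c)}_{H,x}(-x)=\sum_{i=1}^s\bigl(\tpsi(a_i-x)-\tpsi(b_i-x)\bigr)-p^{-1}\log c.$$
Together with Lemma~\ref{lem:basic}(4), this shows that $\phi^{(c)}_{H,x}(k)A_H(k)$ is the coefficient of $t^k$ in $G^{(c)}_{H,x}$ for every $k\ge0$.

If $c\in1+2pW$, then $\lambda\in2W$ and $E(u)=\sum_{j\ge1}\lambda^ju^{j-1}/j!$. For $j\ge2$ and $u,\tilde u\in p\Z_p$ we have $u^{j-1}-\tilde u^{j-1}\in p^{j-2}(u-\tilde u)\Z_p$. Moreover $p^{j-2}\lambda^j/j!\in W$: for odd $p$ because $v_p(j!)\le j-2$, and for $p=2$ because $v_2(j!)<j$. So $E$ is Lipschitz, and hence so is $\phi^{(c)}_{H,x}$.
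\end{proof}

For $c\in1+2pW$, Theorem~\ref{thm:measure} now gives
$$\sF^{(c)}_{H,x}\equiv[G^{(c)}_{H,x}]_{<p^n}\big/[F_H]_{<p^n}\pmod{p^nR_H}.$$
This extends the congruences of \cite[Theorem 3.3]{As}, \cite[Theorem 3.1]{W1} and \cite[Theorem 1.1]{N3} for such $c$ to all admissible $H$ and all $x$ with $l_1(x)\le L_1$. The next corollary finishes the proof of Theorem~\ref{thm:main}, and with it the proofs of \eqref{eq:wang} and \eqref{eq:nemoto}.

\begin{corollary}
Formula \eqref{eq:mainlog} of Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{proof}
Put $y=a-x$. Then $l_1(y)=l_1(a)-l_1(x)\le L_1$, so $\sF^{(1/c)}_{H^\vee,y}$ is defined. We have $(-a-k)+x=-(k+y)$. If $p\mid k+y$, then Proposition~\ref{prop:rhorefl} applies to both $k$ and $-y$, and gives
$$\frac{\rho_H(-x)}{\rho_H(-a-k)}=\frac{\rho_{H^\vee}(-y)}{\rho_{H^\vee}(k)}.$$
Hence $\phi^{(c)}_{H,x}(-a-k)=-\phi^{(1/c)}_{H^\vee,y}(k)$ for all $k\ne-y$, and by continuity also for $k=-y$. Now apply Theorem~\ref{thm:reflection} and Proposition~\ref{prop:logint}.
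\end{proof}

We end with the form that the transformation takes without minimality. Assume that no two upper parameters differ by a nonzero integer, so that all the series $F_{H_i}$ and $F_{(H')_i}$ are defined. Put
$$\kappa_i:=\frac{A_{H_i}(l_1(a_i))}{\rho_H(-pa_i')},\qquad
\widehat G^{(c)}_i(t):=\sum_{k\ge0}\frac{A_{H_i}(k)-\kappa_i\,c^{(k+a_i)/p}A_{(H')_i}(\lfloor k/p\rfloor)}{k+a_i}\,t^k.$$
As in \eqref{eq:logtype}, the second term of the numerator is present only if $p\mid k+a_i$. These series need not have integral coefficients.

\begin{corollary}\label{cor:nonminimal}
Let $c\in1+2pW$ and $n\ge1$, and choose $i$ with $l_n(a_i)=L_n$. Then
$$\sF^{(c)}_{H,0}(t)\equiv-\frac{[\widehat G_i^{(1/c)}]_{\le L_n}(1/t)}{[F_{H_i}]_{\le L_n}(1/t)}\pmod{p^nR_H}.$$
\end{corollary}

\begin{proof}
Write $a=a_i$ and $l=l_1(a)$. We claim that for $m\ge0$,
\begin{equation}\label{eq:claim}
\frac{A_{H_i}(l+pm)}{\rho_H(-a-l-pm)}=\kappa_i\,A_{(H')_i}(m).
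\end{equation}
For $m=0$ this is the definition of $\kappa_i$. Let $y=-a-l-pm=-p(a'+m)$. Passing from $m$ to $m+1$ multiplies $A_{H_i}(l+pm)$ by $\prod_j(b_j+y-p)_p/(a_j+y-p)_p$. Separating the single multiple of $p$, we have
$$(\gamma+y-p)_p=(-1)^p\,p\,(\gamma'-a'-m-1)\,\frac{\Gamma_p(\gamma+y)}{\Gamma_p(\gamma+y-p)}.$$
So the multiplier equals
$$\frac{\rho_H(y-p)}{\rho_H(y)}\prod_{j=1}^s\frac{1+a'-b_j'+m}{1+a'-a_j'+m},$$
and \eqref{eq:claim} follows by induction. It shows that $-\phi^{(c)}_{H,0}(-a-k)A_{H_i}(k)$ is the coefficient of $t^k$ in $\widehat G_i^{(1/c)}$. The corollary is therefore Theorem~\ref{thm:measure} for the Lipschitz function $\phi^{(c)}_{H,0}$.
\end{proof}

\end{document}
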